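\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\frob}{\mathrm{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized Frobenius numbers]{Generalized Frobenius numbers:\\
The optimal order of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a=(a_1,\dots,a_n)$ be a primitive vector of positive integers, and let
$\frob_s(a)$ be the largest integer with fewer than $s$ representations as a
non-negative integral combination of the $a_i$. Aliev, Fukshansky and Henk
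bounded $\frob_s(a)-\frob_1(a)$ by $((s-1)a_1\cdots a_n)^{1/(n-1)}$ times a
factor of order $n$. We show that this factor can be replaced by
$1+e^\gamma\log(s-1)$, which does not depend on the dimension and is best
possible for $s=2$. By a matching construction, the optimal factor has order
$\min\{n,\log s\}$ for all $n\ge3$ and $s\ge2$, with absolute constants. We also
determine, in the same range, the order of the amount by which the earlier
bound exceeds the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$, a vector $a\in\Z^n_{>0}$ with $\gcd(a_1,\dots,a_n)=1$ and an integer
$b$, let
\[
 R(b)=\{z\in\Z^n_{\ge0}:\langle a,z\rangle=b\}
\]
be the set of representations of $b$. The \emph{$s$-Frobenius number} of $a$ is
\[
 \frob_s(a)=\max\{b\in\Z:\#R(b)<s\},\qquad s\ge1,
\]
so that $\frob_1(a)$ is the classical Frobenius number. Throughout we write
\[
 d=n-1,\qquad \Pi=a_1\cdots a_n,\qquad \sigma=a_1+\dots+a_n .
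\]

Beck and Robins \cite{BR} proved that $\frob_s(a)=s\,\Pi-\sigma$ when $n=2$. For
arbitrary $n$, estimates were given by Fukshansky and Sch\"urmann \cite{FS}, and
then by Aliev, Fukshansky and Henk \cite[Theorem 1.1]{AFH}, who showed that
\begin{equation}\label{eq:AFH}
 s^{1/d}(d!\,\Pi)^{1/d}-\sigma\ \le\ \frob_s(a)\ \le\
 \frob_1(a)+(s-1)^{1/d}(d!\,\Pi)^{1/d}.
\end{equation}
The lower bound was put into optimal form by Aliev, Henk and Linke \cite{AHL}.
Extending work of Aliev and Gruber \cite{AG}, they identified the best
coefficient of $\Pi^{1/d}$ as the absolute $s$-inhomogeneous minimum of a
simplex. Bounds for systems of several equations appear in \cite{AHL,ADL}, and
Manjunath and Smith \cite{MS} studied the differences of consecutive
$s$-Frobenius numbers for fixed $a$. To our knowledge, however, the upper bound
in \eqref{eq:AFH} has not been improved.

Our aim is to bring this upper bound to its correct order in both $n$ and $s$.
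It is an equality for $n=2$, so we consider $n\ge3$. Let $\gamma$ denote Euler's
constant.

\begin{theorem}\label{thm:upper}
Let $n\ge3$, $s\ge2$. Then
\begin{align*}
 {\rm i)}\quad \frob_s(a)&\le\frob_1(a)+
   \bigl(1+e^\gamma\log(s-1)\bigr)\,\bigl((s-1)\,\Pi\bigr)^{1/d},\\
 {\rm ii)}\quad \frob_s(a)&\le\frob_1(a)+
   \bigl((s-1)^{1/d}-\tfrac1{20}\bigr)\,(d!\,\Pi)^{1/d}.
\end{align*}
\end{theorem}

Since $(d!)^{1/d}\sim n/e$, part i) gains a factor of order $n/\log s$ over
\eqref{eq:AFH}. Part ii) is stronger than \eqref{eq:AFH} for every $n\ge3$ and
$s\ge2$. For $s=2$, part i) reads
\[
 \frob_2(a)\le\frob_1(a)+(a_1\cdots a_n)^{1/(n-1)},
\]
with equality, for instance, at $a=(6,10,15)$. To discuss sharpness in general,
let
\[
 \kappa(n,s)=\sup_a\frac{\frob_s(a)-\frob_1(a)}{\Pi^{1/d}},
\]
where $a$ runs over the primitive vectors in $\Z^n_{>0}$.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$, $s\ge2$.
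\begin{enumerate}
\item[i)] We have $\kappa(n,2)=1$ and $\kappa(n,s)\ge(d!\,s)^{1/d}-n/2$.
\item[ii)] There is an absolute constant $c>0$ such that
\[
 c\,\min\{n,\log s\}\,s^{1/d}\ \le\ \kappa(n,s)\ \le\
 3\,\min\{n,\log s\}\,s^{1/d}.
\]
\item[iii)] As $s\to\infty$,
$\ \displaystyle\liminf_{n\to\infty}\kappa(n,s)\ge(e^{\gamma-1}-o(1))\log s$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:upper} is optimal up to an absolute factor in the whole
range. Moreover, the coefficient $(d!\,(s-1))^{1/d}$ in \eqref{eq:AFH} always
exceeds $\kappa(n,s)$ by an amount between $n/(20e)$ and $n/2$.

Part iii) rules out a natural guess. A comparison of the volumes needed for an
$s$-fold and for a simple covering suggests the bound
$\kappa(n,s)\le(s^{1/d}-1)(d!)^{1/d}+O(1)$. As $n\to\infty$ this would give
$e^{-1}\log s+O(1)$, which is too small. Part iii) also shows that the
coefficient $e^\gamma$ in Theorem \ref{thm:upper} is within a factor $e$ of the
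best one. We do not close this last gap, and we do not determine the exact value
of $\kappa(n,s)$ for $s\ge3$.

Theorem \ref{thm:upper} i) comes from comparing $\frob_{s+1}(a)$ with all its
predecessors at once. This gives two inequalities, both of which are equalities
for $n=2$.

\begin{theorem}\label{thm:rec}
Let $n\ge2$, $s\ge1$. Then
\begin{align*}
 {\rm i)}\quad&\prod_{l=1}^s\bigl(\frob_{s+1}(a)-\frob_l(a)\bigr)
   \le(s!\,\Pi^s)^{1/d},\\
 {\rm ii)}\quad&\sum_{l=1}^s\bigl(\frob_{s+1}(a)-\frob_l(a)\bigr)
   \le\frac sn\,\bigl(\frob_{s+1}(a)+\sigma\bigr).
\end{align*}
\end{theorem}

The second inequality yields an upper bound in which $\Pi$ does not occur.

\begin{corollary}\label{cor:mult}
Let $n\ge2$, $s\ge1$. Then
\[
 \frob_s(a)+\sigma\le\bigl(\frob_1(a)+\sigma\bigr)
 \prod_{l=1}^{s-1}\Bigl(1+\frac1{l\,d}\Bigr).
\]
\end{corollary}

In Section \ref{sec:rep} we prove Theorem \ref{thm:rec}, Corollary
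\ref{cor:mult} and Theorem \ref{thm:upper} i). Part ii) of Theorem
\ref{thm:upper} is obtained in Section \ref{sec:pairs} by counting pairs of
representations. In Section \ref{sec:groups} we use the $s$-covering radius to
derive lower bounds on $\kappa(n,s)$ from finite abelian groups, and we give the
main construction. Theorem \ref{thm:sharp} is proved in Section \ref{sec:opt}.

\section{Representations of the $s$-Frobenius number}\label{sec:rep}

We abbreviate $\frob_l=\frob_l(a)$. These numbers are non-decreasing in $l$, and
every integer $b>\frob_l$ has at least $l$ representations. In particular, if
$\frob_{s+1}>\frob_s$, then $\frob_{s+1}$ has exactly $s$ representations. We
bound their coordinates first from below and then from above. The $i$-th unit
vector is denoted by $e_i$.

\begin{lemma}\label{lem:below}
Suppose that $\frob_{s+1}>\frob_s$, and fix $i\in\{1,\dots,n\}$. Let
$u_1\ge\dots\ge u_s$ be the numbers $a_i(z_i+1)$, $z\in R(\frob_{s+1})$, listed
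with multiplicity. Then $u_l\ge\frob_{s+1}-\frob_l$ for $1\le l\le s$.
\end{lemma}

\begin{proof}
Adding $(u_l/a_i)e_i$ maps $R(\frob_{s+1}-u_l)$ injectively into the set of
$z\in R(\frob_{s+1})$ with $a_i(z_i+1)>u_l$. This set has fewer than $l$
elements. Hence $\frob_{s+1}-u_l\le\frob_l$.
\end{proof}

For $x,y\in\R^n$ write $x\succ y$ if the last non-zero coordinate of $x-y$ is
positive. This is a translation invariant total order. The next lemma adapts
Gomory's pigeonhole argument for the vertices of corner polyhedra \cite{Gomory},
which corresponds to $l=1$.

\begin{lemma}\label{lem:above}
Let $z^1\succ\dots\succ z^s$ be all the representations of an integer $b$. Then
\[
 \prod_{i=1}^{d}(z^l_i+1)\le l\,a_n,\qquad 1\le l\le s.
\]
\end{lemma}

\begin{proof}
The left hand side counts the vectors $y\in\Z^d\times\frac1{a_n}\Z$ with
$\langle a,y\rangle=0$ and $0\le y_i\le z^l_i$ for $1\le i\le d$. If it exceeds
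$l\,a_n$, then $l+1$ of these vectors, say $y^l\succ\dots\succ y^1\succ y^0$, are
congruent modulo $\Z^n$. Consider the integral vectors $z^l+y^k-y^0$,
$1\le k\le l$. Their first $d$ coordinates are non-negative because
$y^0_i\le z^l_i$, and so is the last one because $y^k_n\ge y^0_n$. They are
therefore $l$ distinct representations of $b$, each of them $\succ z^l$. But
there are only $l-1$ such representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Assume first that $\frob_{s+1}>\frob_s$, and put $R=R(\frob_{s+1})$. Lemmas
\ref{lem:below} and \ref{lem:above} give
\[
 \prod_{l=1}^s(\frob_{s+1}-\frob_l)^d\le\prod_{z\in R}\prod_{i=1}^d a_i(z_i+1)
 \le\prod_{l=1}^s(l\,\Pi).
\]
Lemma \ref{lem:below} also gives
\[
 n\sum_{l=1}^s(\frob_{s+1}-\frob_l)\le\sum_{z\in R}\sum_{i=1}^n a_i(z_i+1)
 =s\,(\frob_{s+1}+\sigma).
\]
Now let $\frob_{s+1}=\frob_s$. Then i) is trivial. Since $\frob_s+\sigma>0$,
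part ii) is trivial for $s=1$, and for $s\ge2$ it follows from the same
inequality for $s-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Put $f_l=\frob_l+\sigma$. Theorem \ref{thm:rec} ii) says that
$ds\,f_{s+1}\le n(f_1+\dots+f_s)$. The products
$p_s=\prod_{l<s}(1+\frac1{ld})$ satisfy $ds\,p_{s+1}-d(s-1)p_s=n\,p_s$, and hence
$ds\,p_{s+1}=n(p_1+\dots+p_s)$. By induction, $f_s\le f_1p_s$.
\end{proof}

To solve the recursion in Theorem \ref{thm:rec} i) we need an elementary
estimate.

\begin{lemma}\label{lem:tau}
Let $\tau_0=0$ and $\tau_j=1+e^\gamma\log j$ for $j\ge1$. Then
$\prod_{l=0}^{j-1}(\tau_j-\tau_l)\ge1$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We may assume $j\ge2$. The function $h(x)=\log\log(j/x)$ is decreasing on
$(0,j)$, and
\[
 \int_0^jh(x)\,\mathrm dx=j\int_0^\infty e^{-u}\log u\,\mathrm du=-\gamma j .
\]
By Jensen's inequality, $\int_0^1h\le\log(1+\log j)\le\log\tau_j$. By
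monotonicity, $\int_l^{l+1}h\le h(l)$ for $1\le l\le j-2$. On $[j-1,j]$,
convexity gives $\log(j/x)\le(j-x)\log(j/(j-1))$, whence
$\int_{j-1}^jh\le h(j-1)-1$. Therefore
\[
 \sum_{l=0}^{j-1}\log(\tau_j-\tau_l)
 =\log\tau_j+(j-1)\gamma+\sum_{l=1}^{j-1}h(l)\ge1-\gamma>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} i)]
Let $t_j=(\frob_{j+1}-\frob_1)/\Pi^{1/d}$ for $j\ge0$. We have to show that
$t_j\le\tau_j\,j^{1/d}$. If $j\ge1$ is the first index for which this fails, then
$t_j-t_l>(\tau_j-\tau_l)j^{1/d}$ for $0\le l<j$. By Lemma \ref{lem:tau},
\[
 \prod_{l=0}^{j-1}(t_j-t_l)>j^{j/d}\ge(j!)^{1/d},
\]
contrary to Theorem \ref{thm:rec} i).
\end{proof}

\section{Pairs of representations}\label{sec:pairs}

Let $H=\{y\in\R^n:\langle a,y\rangle=0\}$ and $L=H\cap\Z^n$, and normalize the
volume on $H$ so that $\det L=1$. Put $\delta=(d!\,\Pi)^{1/d}$. Inequalities
between vectors, as well as the positive part $y^+$, are understood
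coordinatewise. On $H$ we use the norm
\[
 \|y\|=\frac{\langle a,y^+\rangle}{\delta}=\frac1{2\delta}\sum_{i=1}^na_i|y_i|,
\]
and we let $\nu(r)=\#\{v\in L:\|v\|\le r\}$. The following facts rest on standard
arguments from the Geometry of Numbers, see \cite{GL}.

\begin{lemma}\label{lem:geom}
Let $r,\rho>0$. Then
\begin{align*}
 {\rm i)}\quad&\sum_{v\in L,\ \|v\|\le r}(r-\|v\|)^d\ge r^{2d},\\
 {\rm ii)}\quad&\nu(\rho)\ge2\Bigl\lfloor2^{-d}\tbinom{2d}{d}\rho^d\Bigr\rfloor+1,\\
 {\rm iii)}\quad&\nu(r)\le(1+2r/\rho)^d\,\nu(\rho).
\end{align*}
\end{lemma}

\begin{proof}
For $x\in\R^n$ let $T(x)=\{y\in H:y\ge-x\}$. This simplex is non-empty exactly
when $\langle a,x\rangle\ge0$, and then its volume is
$(\langle a,x\rangle/\delta)^d$. To see this, delete the last coordinate, which
maps $L$ onto a sublattice of $\Z^d$ of index $a_n$.

Choose $x$ with $\langle a,x\rangle=r\delta$ and put $T=T(x)$. For $v\in H$ we
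have $T\cap(T+v)=T(x-v^+)$. So the sum in i) equals
$\sum_{v\in L}\vol(T\cap(T+v))$, which is the mean square of the function
$y\mapsto\#((y+L)\cap T)$ on $H/L$. The mean of this function is $r^d$, and i)
follows.

The same identity shows that the ball of radius $r$ is the difference body
$T-T$ of a simplex, so it has volume $\binom{2d}{d}r^d$. By van der Corput's
theorem \cite{GL}, a $0$-symmetric convex body of volume at least $k\,2^d\det L$,
with $k\in\Z_{\ge0}$, contains at least $2k+1$ points of $L$. This gives ii).

For iii), choose a maximal set of lattice points in the ball of radius $r$ with
mutual distances greater than $\rho$. Comparing volumes shows that it has at most
$(1+2r/\rho)^d$ elements. Every lattice point of the ball is within distance
$\rho$ of one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} ii)]
This time let $t_j=(\frob_{j+1}-\frob_1)/\delta$. We prove by induction that
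\begin{equation}\label{eq:ind}
 t_j\le\bigl(j-\tfrac25\bigr)^{1/d}-\tfrac1{20},\qquad j\ge1 .
\end{equation}
As $d\ge2$, Theorem \ref{thm:upper} i) gives
$t_1\le(d!)^{-1/d}\le2^{-1/2}<(3/5)^{1/2}-1/20$, which settles $j=1$.

Let $j\ge2$, $r=(j-\frac25)^{1/d}$ and $\rho=r-\frac1{20}$, so that
$\rho\ge0.95\,r$. Suppose that $t_j>\rho$. Then $t_j>t_{j-1}$, so
$b=\frob_{j+1}$ has exactly $j$ representations. For $v\in L$ put
$b_v=b-\langle a,v^+\rangle$. The map $(z,z')\mapsto z-v^+$ is a bijection from
the pairs in $R(b)^2$ with $z-z'=v$ onto $R(b_v)$. Hence
\begin{equation}\label{eq:pairs}
 j^2=\sum_{v\in L}\#R(b_v).
\end{equation}
We claim that
\begin{equation}\label{eq:each}
 \#R(b_v)\ge(r-\|v\|)^d+\tfrac25\qquad\text{if }\|v\|\le\rho .
\end{equation}
For $v=0$ this is an equality. For $v\ne0$ let
$l=\lfloor(r-\|v\|)^d+\frac25\rfloor\le j-1$. Then $t_l\le\rho-\|v\|$, trivially
if $l=0$ and by \eqref{eq:ind} if $l\ge1$. Thus $t_l<t_j-\|v\|$, that is,
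$b_v>\frob_{l+1}$. So $\#R(b_v)\ge l+1$, which proves \eqref{eq:each}.

In Lemma \ref{lem:geom} i), the vectors with $\rho<\|v\|\le r$ contribute at most
\[
 20^{-d}\nu(r)\le\Bigl(\frac{1+2/0.95}{20}\Bigr)^d\nu(\rho)\le\frac{\nu(\rho)}{40},
\]
by Lemma \ref{lem:geom} iii) and $d\ge2$. So \eqref{eq:pairs} and
\eqref{eq:each} give $j^2\ge(j-\frac25)^2+\frac38\nu(\rho)$, or
\begin{equation}\label{eq:nu}
 \nu(\rho)\le\tfrac{32}{15}\bigl(j-\tfrac15\bigr).
\end{equation}
On the other hand, $\binom{2d}d\ge6\cdot3^{d-2}$ implies
$2^{-d}\binom{2d}d\rho^d\ge1.35\,(j-\frac25)$. By Lemma \ref{lem:geom} ii) we get
$\nu(\rho)\ge5$ if $j=2$, and $\nu(\rho)>2.7\,j-2.08$ if $j\ge3$. Both
contradict \eqref{eq:nu}.
\end{proof}

\section{Covering radius and finite groups}\label{sec:groups}

Let $S=\{x\in\R^d_{\ge0}:x_1+\dots+x_d\le1\}$. For a lattice $\Lambda\subset\R^d$
of full rank, the \emph{$s$-covering radius} $\mu_s(\Lambda)$ is the least $\mu$
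such that the sets $v+\mu S$, $v\in\Lambda$, cover each point of $\R^d$ at least
$s$ times. Let
\[
 \Lambda_a=\{z\in\Z^d:a_1z_1+\dots+a_dz_d\equiv0\bmod a_n\},\qquad
 \Gamma_a=\diag(a_1,\dots,a_d)\Lambda_a ,
\]
so that $\det\Gamma_a=\Pi$. By Lemma 2.2 and Theorem 3.2 of \cite{AFH}, the
latter extending a theorem of Kannan \cite{Kannan},
\begin{equation}\label{eq:known}
 \mu_s(\Lambda)\ge(s\,d!\det\Lambda)^{1/d},\qquad
 \mu_s(\Gamma_a)=\frob_s(a)+\sigma .
\end{equation}
We pass from arbitrary lattices to the lattices $\Gamma_a$ in the same way as
\cite{AG,AHL}.

\begin{lemma}\label{lem:transfer}
Let $n\ge3$. For every lattice $\Lambda\subset\R^d$ of full rank,
\[
 \kappa(n,s)\ge\frac{\mu_s(\Lambda)-\mu_1(\Lambda)}{(\det\Lambda)^{1/d}} .
\]
\end{lemma}

\begin{proof}
The right hand side is invariant under dilations. It is also continuous in
$\Lambda$, because the image of $S$ under a linear map close to the identity lies
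between translates of $(1-\varepsilon)S$ and $(1+\varepsilon)S$. So we may assume
that $\Lambda$ is rational.

Fix rationals $0<\alpha_1<\dots<\alpha_d<1$. By \cite[Theorem 1.2]{AG}, which
builds on work of Schinzel, for every rational lattice $\Lambda'$ there is a
sequence of primitive positive vectors $a(t)$ such that
$a_i(t)/a_n(t)\to\alpha_i$ and suitable dilates of $\Lambda_{a(t)}$ converge to
$\Lambda'$. Take $\Lambda'=\diag(\alpha_1,\dots,\alpha_d)^{-1}\Lambda$. Then
dilates of $\Gamma_{a(t)}$ converge to $\Lambda$, and the identity in
\eqref{eq:known} finishes the proof.
\end{proof}

Let $G$ be a finite abelian group with generators $g_1,\dots,g_d$, not
necessarily distinct, and weights $w_1,\dots,w_d>0$. A \emph{word} is a vector
$z\in\Z^d_{\ge0}$. It has \emph{value} $\bar z=\sum z_ig_i$, \emph{length}
$|z|=\sum z_i$ and \emph{weight} $\langle w,z\rangle$. Let $D_s$ be the least
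number such that each element of $G$ is the value of at least $s$ words of weight
at most $D_s$.

\begin{lemma}\label{lem:group}
Let $n\ge3$. Then $\kappa(n,s)\ge(D_s-D_1)\,(\#G\cdot w_1\cdots w_d)^{-1/d}$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=\diag(w)\{v\in\Z^d:\sum v_ig_i=0\}$ has determinant
$\#G\cdot w_1\cdots w_d$. Let $y\in\Z^d$ and $f\in[0,1)^d$. The non-negative
vectors congruent to $\diag(w)(y+f)$ modulo $\Lambda$ are the vectors
$\diag(w)(z+f)$, where $z$ is a word of value $\sum y_ig_i$. Their coordinate
sums are $\langle w,z\rangle+\langle w,f\rangle$. Taking the supremum over $y$
and $f$ gives $\mu_s(\Lambda)=D_s+w_1+\dots+w_d$ for every $s$. Now apply Lemma
\ref{lem:transfer}.
\end{proof}

We need groups in which every element is reached early, while one element has
few words for a long time. The difficult case is that of $d$ much larger than
$s$, since appending a single generator to a word can be done in $d$ ways. Our
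examples are assembled from many copies of the following object.

\begin{definition}
Let $K\ge1$ be an integer. A \emph{$K$-seed} consists of a prime $p$, elements
$g_1,\dots,g_k$ of $\Z/p\Z$ and a set $X\subset\Z^k_{\ge0}$ of words in these
elements such that
\begin{enumerate}
\item[(a)] for each word $u$ with $|u|\le K$ there is an $x\in X$ with $x\ge u$;
\item[(b)] if $x\in X$, then $x$ is the only word of value $\bar x$ and of length
at most $|x|+K$.
\end{enumerate}
\end{definition}

Comparing $x$ with $x+e_1$ and with $x+pe_1$ in (b) shows that $g_1\ne0$ and
$K<p$. Comparing a word $x\ge e_i$ of $X$ with $x-e_i+e_j$ shows that the $g_i$
are distinct, so $k\le p$. The words in $X$ have distinct values, so $\#X\le p$.

For $y\in\Z/p\Z$ let $\varphi(y)<p$ be the least length of a word of value $y$.
By (b), $\varphi(\bar x)=|x|$ for $x\in X$. For $y\in(\Z/p\Z)^m$ put
$\Phi(y)=\sum_{j=1}^m\varphi(y_j)$.

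\begin{lemma}\label{lem:Y}
Given a $K$-seed and integers $2\le m\le d$, there is a non-empty set
$Y\subset(\Z/p\Z)^m$ with $\#Y\le p^{11}\lceil\log_2d\rceil^2$ and the following
property. For each $\beta\in(\Z/p\Z)^m$ with $\Phi(\beta)>K$ there is a $y\in Y$
such that
\[
 \Phi(y-\beta)\le\Phi(y)-K .
\]
\end{lemma}

\begin{proof}
Let $\ell_0=p^4\lceil\log_2d\rceil$. For integers $0\le t<\ell\le\ell_0$, divide
the indices $j\in\{1,\dots,m\}$ into three classes, according as the least
non-negative residue of $j$ modulo $\ell$ is less than, equal to or greater than
$t$. Let $Y$ consist of the vectors which, for some pair $(t,\ell)$, are constant
on each of the three classes. Then $\#Y\le\ell_0^2\,p^3$, as required.

Let $Z\subset\Z/p\Z$ be the set on which $\varphi$ is maximal, and let
$I=\{j:\beta_j\ne0\}$. We distinguish two cases.

Suppose that $\#I\ge pK$. Since $0\notin Z$ and $p$ is prime, no non-zero
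translation preserves $Z$. So for each $j\in I$ there is a $z\in Z$ with
$\varphi(z-\beta_j)\le\varphi(z)-1$. Some $z$ serves at least $K$ indices, and
$\varphi(z-\beta_j)\le\varphi(z)$ holds for all $j$. Thus $y=(z,\dots,z)$ has the
desired property.

Now suppose that $\#I<pK$, so that $\#I<p^2$. The product of the differences
$j'-j$ over all pairs $j<j'$ in $I$ is at most $d^{p^4/2}\le2^{\ell_0/2}$. On the
other hand, $\mathrm{lcm}(1,\dots,\ell_0)\ge2^{\ell_0}$, since $\ell_0\ge7$
\cite{Nair}. Hence some $\ell\le\ell_0$ does not divide this product, and the
elements of $I$ are distinct modulo $\ell$. List them as $j_1,j_2,\dots$ in order
of increasing residue, and let $u^i$ be a shortest word of value $\beta_{j_i}$.

Since $\Phi(\beta)>K$, there is a least $h$ with $|u^1|+\dots+|u^h|>K$. Let $t$
be the residue of $j_h$. By (a), choose $x\in X$ with $x\ge u^1+\dots+u^{h-1}$,
and choose any $z\in Z$. Let $y\in Y$ take the values $\bar x$, $\beta_{j_h}$ and
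$z$ on the three classes belonging to $(t,\ell)$, in this order. For $i<h$ the
word $x-u^i$ shows that
\[
 \varphi(y_{j_i}-\beta_{j_i})\le\varphi(y_{j_i})-|u^i| .
\]
For $i=h$ both sides of this inequality vanish. At every other index $j$ we have
$\beta_j=0$ or $y_j\in Z$, and so $\varphi(y_j-\beta_j)\le\varphi(y_j)$. Summing
over all indices completes the proof.
\end{proof}

\begin{proposition}\label{prop:main}
For every $\varepsilon>0$ there is a $d_0(\varepsilon)$ such that, for every
$K$-seed, all $d\ge\max\{d_0(\varepsilon),p^{30}\}$ and all $s>\#X$,
\[
 \kappa(d+1,s)\ge(1-\varepsilon)\,K\,p^{-1/k}.
\]
\end{proposition}

\begin{proof}
Put $m=\lfloor(d-\sqrt d)/k\rfloor$ and $r=d-km$. Since $k\le p\le d^{1/30}$, we
have $\sqrt d\le r\le2\sqrt d$. Once $d$ exceeds an absolute constant, we have
$m\ge2$, and the set $Y$ of Lemma \ref{lem:Y} satisfies $\#X+\#Y\le\sqrt d\le r$.

Let $G=(\Z/p\Z)^m\times\Z/2\Z$ and $W=4dp$. In each of the $m$ factors $\Z/p\Z$
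we take the generators $g_1,\dots,g_k$, with weight $1$. We call these $km$
generators \emph{light}. A light word of value $(y,0)$ has weight at least
$\Phi(y)$, and this weight is attained. We add two kinds of \emph{heavy}
generators:
\begin{itemize}
\item for $y\in Y$, the element $(-y,1)$, with weight $W-\Phi(y)$;
\item for $x\in X$, the element $(-y(x),1)$, where $y(x)=(\bar x,\dots,\bar x)$,
with weight $W-m|x|-K$.
\end{itemize}
We repeat one generator of the first kind until there are $r$ heavy generators,
and thus $d$ generators in all. As $m|x|=\Phi(y(x))$, $\Phi\le dp$ and $K<p$, all
heavy weights lie in $[W/2,W]$.

First we show that $D_1\le W-K$. An element $(\beta,0)$ is the value of a light
word of weight at most $dp\le W-K$. An element $(-\beta,1)$ is the sum of a heavy
generator $(-y,1)$ and the value of a light word of weight $\Phi(y-\beta)$. If
$\Phi(\beta)>K$, we take $y\in Y$ from Lemma \ref{lem:Y}, and the total weight is
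at most $W-K$. If $\Phi(\beta)\le K$, let $u^j$ be a shortest word of value
$\beta_j$, and choose $x\in X$ with $x\ge u^1+\dots+u^m$. The words $x-u^j$ show
that $\Phi(y(x)-\beta)\le m|x|$. So the generator of the second kind belonging to
$x$ again gives total weight at most $W-K$.

Next we show that $D_s\ge W$. A word of value $(0,1)$ and weight less than $W$
uses exactly one heavy generator $(-y,1)$, and uses it once. The rest is a light
word of value $(y,0)$, which has weight at least $\Phi(y)$. This excludes the
first kind. So the heavy generator belongs to some $x\in X$, and the light word
consists of $m$ words of value $\bar x$ with total length less than $m|x|+K$.
Each of them has length at least $|x|$, hence less than $|x|+K$, and so it equals
$x$ by (b). Thus $(0,1)$ is the value of at most $\#X<s$ words of weight less
than $W$.

Finally, $\#G\cdot w_1\cdots w_d\le2p^mW^r\le2p^{d/k}(4d^2)^{2\sqrt d}$. Lemma
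\ref{lem:group} gives
\[
 \kappa(d+1,s)\ge K\,p^{-1/k}\cdot2^{-1/d}(4d^2)^{-2/\sqrt d},
\]
and the product of the last two factors tends to $1$ as $d\to\infty$.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

In this section the constants implied by $\gg$ are absolute.

\begin{proof}[Proof of Theorem \ref{thm:sharp} i)]
Apply Lemma \ref{lem:group} to the trivial group, with all weights equal to $1$.
Here $D_1=0$ and $D_2=1$, so $\kappa(n,2)\ge1$, and Theorem \ref{thm:upper} i)
gives equality. By the arithmetic-geometric mean inequality,
\[
 s\le\binom{D_s+d}{d}\le\frac{(D_s+n/2)^d}{d!},
\]
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} ii)]
The upper bound follows from Theorem \ref{thm:upper}, because
$1+e^\gamma\log(s-1)\le3\log s$ and $(d!)^{1/d}\le n$.

For the lower bound let $d_1$ be a sufficiently large absolute constant. If
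$d<d_1$, then part i) gives $\kappa(n,s)\ge\max\{1,s^{1/d}-n/2\}\gg s^{1/d}$,
which suffices. So let $d\ge d_1$.

Suppose first that $s>d^6$. Ordentlich, Regev and Weiss \cite{ORW} proved that
every convex body in $\R^d$ has a lattice covering of density at most $Cd^2$,
with $C$ absolute. Since $Cd^2\le d^3<\sqrt s$, there is a lattice of determinant
$1$ with $\mu_1(\Lambda)\le(d!\sqrt s)^{1/d}$. By \eqref{eq:known} and Lemma
\ref{lem:transfer},
\[
 \kappa(n,s)\ge(d!\,s)^{1/d}\bigl(1-e^{-(\log s)/(2d)}\bigr)
 \gg\min\{n,\log s\}\,s^{1/d}.
\]

Now suppose that $s\le d^6$. Then $s^{1/d}$ is bounded, and it is enough to show
that $\kappa(n,s)\gg\log s$. Let $K=\lfloor(\log_2s)/1260\rfloor$. Since
$\kappa(n,s)\ge1$, we may assume $K\ge1$. Take $k=K$ and let $X$ be the set of
all words of length $K$. Then (a) holds, and $\#X<4^K\le s$.

Choose a prime $p$ with $64^K<p\le128^K$, and choose $g_1,\dots,g_K$
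independently and uniformly in $\Z/p\Z$. There are $\binom{3K}{K}\le8^K$ words of
length at most $2K$. Any two of them have the same value with probability $1/p$.
So for some choice all these values are distinct, and (b) holds. We have obtained
a $K$-seed with $p^{1/k}\le128$ and $p^{30}\le2^{210K}\le s^{1/6}\le d$.
Proposition \ref{prop:main} with $\varepsilon=1/2$ yields
$\kappa(n,s)\ge K/256\gg\log s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} iii)]
We construct a more economical seed. Fix $0<\varepsilon<1$. Let $\xi$ be an
exponential random variable of mean $1$, so that $\mathbb E\log\xi=-\gamma$. Fix
$\lambda\in(0,1)$ so small that
$\mathbb E\log(\xi+\lambda)\le-\gamma+\varepsilon/2$, and put
$B=e^{-\gamma+\varepsilon}/\lambda$. Let $K$ be large and $q=K^2$. Call
$x\in\Z^q_{\ge0}$ \emph{good} if
\[
 \prod_{i=1}^q(x_i+1)\le B^q .
\]

Let $x$ have independent coordinates, each distributed as
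$\lfloor\xi/\lambda\rfloor$. Then
$\mathbb E\log(x_i+1)\le\log B-\varepsilon/2$. Given $u\in\Z^q_{\ge0}$ with
$|u|\le K$, the event $x\ge u$ has probability $e^{-\lambda|u|}$. Conditionally on
this event, $x-u$ has the original distribution of $x$, and
\[
 \frac1q\sum_{i=1}^q\log(x_i+1)\le\frac1q\sum_{i=1}^q\log(x_i-u_i+1)+\frac1K .
\]
By the law of large numbers, if $K$ is large enough, then for every such $u$ the
probability that $x$ is good and $x\ge u$ is at least $\frac12e^{-\lambda K}$.
There are at most $(q+1)^K\le e^{K^2}$ vectors $u$. Take
$\lceil4K^2e^{\lambda K}\rceil$ independent samples of $x$. The probability that
some $u$ lies below no good sample is at most $e^{K^2}e^{-2K^2}<1$. Hence there is
a set $X_0$ of at most $5K^2e^{\lambda K}$ good vectors which satisfies (a).

Next let $h$ be a large integer and $k=qh$. We index the coordinates of $\Z^k$ by
pairs $(i,j)$ with $1\le i\le q$ and $1\le j\le h$. For $x\in X_0$ define
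$x^*_{i,j}=x_i$, and let $X=\{x^*:x\in X_0\}$. Then $X$ satisfies (a) as well:
given $u$, choose $x\in X_0$ with $x_i\ge\sum_ju_{i,j}$ for all $i$. Put
\[
 Q=h\max_{x\in X_0}|x|+K+1,\qquad P=\lfloor\#X\cdot(eB)^k\rfloor+1,
\]
and take a prime $p$ with $Q^{q+1}P<p\le2Q^{q+1}P$. Let $g_{i,j}$ be the residue
modulo $p$ of
\[
 Q^{i-1}+Q^q\,\omega_{i,j},
\]
where the $\omega_{i,j}$ are independent and uniform in $\{0,\dots,P-1\}$.

Suppose that a word $y\ne x^*$ of length less than $Q$ has the same value as
$x^*$. Computed in $\Z$, both values lie in $[0,p)$, so they are equal as
integers. Comparing their digits in base $Q$, we find
\[
 \sum_{j=1}^hy_{i,j}=h\,x_i\quad(1\le i\le q),\qquad
 \langle\omega,y-x^*\rangle=0 .
\]
For given $x\in X_0$, the number of words satisfying the first condition is
\[
 \prod_{i=1}^q\binom{hx_i+h-1}{h-1}\le\prod_{i=1}^q\bigl(e(x_i+1)\bigr)^h
 \le(eB)^k .
\]
Each of them, other than $x^*$, satisfies the second condition with probability
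at most $1/P$. By the choice of $P$, condition (b) holds for some $\omega$.

So we have a $K$-seed for every $h$, and $p^{1/k}\to eB$ as $h\to\infty$.
Proposition \ref{prop:main} now gives
\[
 \liminf_{n\to\infty}\kappa(n,s)\ge\frac{K}{eB}
 =\lambda K\,e^{\gamma-1-\varepsilon}
 \qquad\text{whenever } s>5K^2e^{\lambda K}.
\]
For large $s$ we may take $K=\lfloor(1-\varepsilon)(\log s)/\lambda\rfloor$.
Since $\varepsilon$ was arbitrary, the assertion follows.
\end{proof}

\end{document}
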